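\documentclass[oneside,reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bV}{\mathbb V}
\newcommand{\bT}{\mathbb T}
\newcommand{\bw}{\boldsymbol w}

\begin{document}
\title[Optimal solvers for space-time unfitted methods]{Optimal multilevel solvers for space-time unfitted finite element methods on moving domains with topological changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

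\begin{abstract}
We construct an optimal solver for space-time unfitted finite element discretisations of parabolic problems on moving domains. The scheme couples aggregated or ghost penalty finite elements in space with a discontinuous Galerkin method in time. We prove that its matrix, taken over the whole time interval, is an isomorphism in two explicit multilevel norms, uniformly in the mesh size, the time steps and the cuts. The associated preconditioner consists of grid transfers and diagonal scalings only. With it, the conjugate gradient method reduces the error by a factor $\varepsilon$ in $O(\log\varepsilon^{-1})$ iterations, each of linear work and logarithmic parallel depth. The result covers moving Lipschitz domains with Dirichlet, Neumann or mixed conditions. It also covers Dirichlet problems through every nondegenerate change of topology, where the boundary velocity is unbounded.
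\end{abstract}
\maketitle

\noindent{\bf Keywords}: Unfitted finite elements; moving domains; multilevel preconditioning; parallel-in-time solvers.

\section{Introduction}

Unfitted finite element (FE) methods work on a background mesh that ignores the geometry. Combined with a discontinuous Galerkin (DG) method in time, they treat moving boundaries without remeshing \cite{LR,HLZ,BDV,HLP}. Small cut cells are handled by a ghost penalty \cite{Bur} or by the aggregated FE method (AgFEM) \cite{BVM}. The resulting linear systems are hard to precondition. They are nonsymmetric, the spatial mass matrix varies within each time slab, and the set of unknowns changes between slabs.

Badia, Dilip and Verdugo \cite{BDV} introduced the space-time AgFEM and bounded the condition numbers of its mass and stiffness matrices. On a fixed domain, these are the bounds needed by the slab preconditioner of Smears \cite{Sme}. They left preconditioning on time-varying domains open, noting that they knew of no technique for it. Later analyses on moving domains give stability and error bounds \cite{HLP} or mesh-dependent condition numbers \cite{WD}. The preconditioners of \cite{dP,GR,BM} concern stationary unfitted problems. For changes of topology, Olshanskii and Reusken have proved well-posedness \cite{OR2}, and error estimates for a class of transitions that includes splitting but not merging \cite{OR1}. To our knowledge, no solver for the space-time unfitted systems has been shown to converge at a mesh-independent rate on a moving domain.

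Much more is known on space-time cylinders. There are space-time multigrid methods \cite{HV,GN}, and time-parallel preconditioners based on wavelet or sine transforms in time \cite{And,NS,VW}. The method of \cite{VW} has linear work and logarithmic depth per iteration. Closest to our construction are the multilevel preconditioners of Diening, Stevenson and Storn \cite{DSS} and of L\"oscher and Reichelt \cite{LRe}, for formulations with half a time derivative. All these works use the product structure of the cylinder. Transforms in time, including the modified Hilbert transform of \cite{SZ}, do not act on a space whose spatial unknowns appear and disappear.

This paper makes three contributions.
\begin{enumerate}
\item Let $\mathbf B$ be the matrix of the unfitted scheme on all of $(0,T)$. We give explicit symmetric positive definite matrices $\mathbf C_X,\mathbf C_Y$ such that the condition number of $\mathbf C_X\mathbf B^\top\mathbf C_Y\mathbf B$ is bounded independently of the mesh size $h$, the time steps and the cuts (Theorem~\ref{thm:main}). The steps may vary between the orders $h^2$ and $h$, and the diffusion coefficient needs no smoothness.
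\item All slabs can therefore be solved simultaneously, with linear work and logarithmic depth per digit of accuracy (Corollary~\ref{cor:cost}). The special case of one slab answers the question left open in \cite{BDV} (Corollary~\ref{cor:slab}).
\item For Dirichlet conditions, the same bounds hold when components merge or split, and when islands or holes appear or vanish (Proposition~\ref{prop:morse}). A graded time mesh with $O(h^{-1})$ slabs suffices.
\end{enumerate}

The preconditioner is of BPX type \cite{BPX}, coarsened with the parabolic scaling. Coarse functions avoid the Dirichlet boundary, as in \cite{KY}, and are mapped into the unfitted space in the manner of auxiliary space methods \cite{Xu}. The main step is Proposition~\ref{prop:key}. It controls the multilevel norm by the spatial energy and by the time derivative \emph{tested only in interior cylinders}. Its proof combines the square function of Dorronsoro \cite{Dor} with the weighted means used in parabolic Poincar\'e inequalities \cite{GS}. It uses no transform in time and no reference configuration for the Dirichlet boundary.

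Section~\ref{sec:spaces} defines the geometry and the FE spaces, and Section~\ref{sec:scheme} the scheme and the preconditioner. Section~\ref{sec:analysis} contains the analysis. Section~\ref{sec:geo} verifies the geometric assumption, and Section~\ref{sec:concl} lists the limitations of the result.

\section{Space-time unfitted finite element spaces}\label{sec:spaces}

\subsection{Embedded geometry setup}

Let $d\ge2$ and let $\hat G\subset\R^d$ be a bounded connected Lipschitz domain. Let $\varphi_t$ be diffeomorphisms of $\R^d$, of class $C^1$ in $(x,t)$, with $|\nabla\varphi_t|,|\nabla\varphi_t^{-1}|,|\partial_t\varphi_t|\le c_1$. The sets $G(t)=\varphi_t(\hat G)$ lie in a fixed box $\Omega_{art}$, and we put $\cG=\{(x,t):0<t<T,\ x\in G(t)\}$.

The space-time domain is an open set $Q\subset\cG$ with Lipschitz boundary. We call $\cO=\cG\setminus\overline Q$ the \emph{obstacle}. The lateral boundary $\Sigma=\partial Q\cap\{0<t<T\}$ consists of the Dirichlet part $\Sigma_D=\Sigma\cap\cG\subset\overline\cO$ and the Neumann part $\Sigma_N=\Sigma\setminus\cG$. For a pure Dirichlet problem, $G(t)$ can be a fixed box. The time sections of $Q,\Sigma_D,\Sigma_N$ are $\Omega(t),\Gamma_D(t),\Gamma_N(t)$. The outward normal to $Q$ is $(n_x,n_t)$, and $\nu=n_x/|n_x|$. The sections $\Omega(t)$ need not be Lipschitz or connected.

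The background mesh is the Cartesian grid of $\R^d$ with open cells $K$ of side $h$. The slabs $J^n=(t^{n-1},t^n)$, with $0=t^0<\dots<t^N=T$, have lengths $\tau^n$ such that
\begin{equation}\label{eq:steps}
c_0h^2\le\tau^n\le c_1h,\qquad \tau^n/c_1\le\tau^{n+1}\le c_1\tau^n .
\end{equation}
We write $Q^n=Q\cap\{t\in J^n\}$ and $\Omega^n=\Omega(t^n)$, where $\Omega^0$ and $\Omega^N$ are the bottom and top faces of $Q$. For $t\in J^n$ and $r>0$, let
\[
J_r(t)=\{t'\in(0,T):|t'-t|<\max(r^2,\tau^n)\}\supset J^n .
\]
For a ball $B$, the concentric ball with $\lambda$ times its radius is $\lambda B$.

\begin{assumption}\label{ass:geo}
There is $\Lambda\ge1$ with the following properties.

(G1) For all $x,t,r$ and all $K,n$,
\[
\mathcal H^{d-1}(\Gamma_D(t)\cap B(x,r))\le\Lambda r^{d-1},\qquad \int_{\Sigma_D\cap(\overline K\times J^n)}|n_t|\,dS\le\Lambda h^d .
\]

(G2) Let $(x,t)\in Q\cup\cO$, with $t$ in a slab, and let $h\le r\le1/\Lambda$. Then $B(x,\Lambda r)$ contains a ball $B'$ of radius $r$ for which one of the following holds:
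\begin{enumerate}
\item[(a)] $B'\times J_r(t)\subset\cO$;
\item[(b)] $B'\times J_r(t)\subset Q$ and $(x,t)\in Q$;
\item[(c)] $B'\times J_r(t)\subset Q$, every slab meeting $J_r(t)$ has length at most $\Lambda hr$, and $B(x,\Lambda r)\times J_r(t)$ contains a cylinder $B''\times J''\subset\cO$ of radius $r/\Lambda$ and length $r^2/\Lambda$.
\end{enumerate}
\end{assumption}

Alternatives (a) and (b) are corkscrew conditions. Alternative (c) is needed only near the birth or death of a hole.

\subsection{Cell aggregation}

In slab $n$, a cell $K$ is \emph{active} if $K\times J^n$ meets $Q$. It is \emph{interior} if $K\times J^n\subset Q$, and an \emph{obstacle cell} if $K\times J^n\subset\cO$. The unions of the active cells and of the obstacle cells are $\Omega^n_{act}$ and $\Omega^n_{obs}$, and $Q_{act}=\bigcup_n\Omega^n_{act}\times J^n$.

Let $\bar V$ be the space of compactly supported, continuous, piecewise $\mathcal Q_p$ functions, with $p\ge1$ and the Lagrange basis. A node is \emph{well-posed} if it lies in the closure of an interior cell. Fix $M\ge(\Lambda+1)\sqrt d$. Every other node of an active cell is assigned a \emph{root}, which is any interior cell within distance $Mh$. If there is no such cell, the node is an \emph{orphan}. By (G2) with $r=\sqrt d\,h$,
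\begin{equation}\label{eq:orphan}
\text{every orphan has an obstacle cell within distance }Mh .
\end{equation}

The extension operator $\cE^n:\bar V\to\bar V$ keeps the values at well-posed nodes. At a node with a root, it evaluates the polynomial of the root cell. At all remaining nodes it sets the value zero. Without orphans this is the operator of \cite{BVM,BDV}. The rule for orphans is needed only for islands too small to contain a cell.

\subsection{Space-time FE spaces}

Let $\bT$ be the space of functions on $(0,T)$ that are polynomials of degree $q\ge1$ on each slab, and let $\bV=\bar V\otimes\bT$. Let $\cE$ act as $\cE^n$ on slab $n$. We treat two methods together.
\begin{itemize}
\item For AgFEM, the \emph{free} nodes are the well-posed nodes, and $R=\cE$.
\item For ghost penalty methods, all nodes of active cells are free, and $R$ sets the other nodal values to zero.
\end{itemize}
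In both cases the discrete space is $V_h=R\bV$, and $Rv$ depends only on the values of $v$ at the free nodes.

We write $\|\cdot\|_S$ for the $L^2(S)$ norm, and omit $S$ when $S=\R^d\times(0,T)$. The constants in $\lesssim$ and $\simeq$ may depend on $d,p,q,c_0,c_1,\Lambda,M,\hat G,\Omega_{art}$, on the bounds for the coefficients and penalties below, and on an upper bound for $T$. They never depend on $h$, the time mesh or the cuts. The mesh size is below a threshold with the same dependencies.

\begin{lemma}\label{lem:ext}
Let $v\in\bV$.
\begin{enumerate}
\item[(i)] $\|\cE v\|+\|Rv\|\lesssim\|v\|$.
\item[(ii)] If $v=0$ on $\cO$, then $\|v-\cE v\|_{Q_{act}}\lesssim h\|\nabla v\|$.
\item[(iii)] Let $B\times J\subset Q$, where $J$ is a union of slabs and $B$ has radius at least $(2M+6\sqrt d)h$. If $v$ vanishes outside $\frac12B\times J$, then $Rv=\cE v=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
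Part (i) follows by scaling, since roots lie within distance $Mh$. For (ii), let $z$ be a node of an active cell. Extrapolation reproduces constants, and $v$ vanishes on the cell given by \eqref{eq:orphan}. Hence $|(v-\cE^nv)(z)|$ is bounded by a multiple of the oscillation of $v$ on $B(z,(M+\sqrt d)h)$. This is $\lesssim h^{1-d/2}\|\nabla v\|_{B(z,Ch)}$, and we sum the squares. In (iii), a node that is not well-posed lies outside $\frac12B$, and so does its root.
\end{proof}

\section{Approximation of parabolic problems on moving domains}\label{sec:scheme}

\subsection{Model problem}

We consider
\[
\partial_tu+\bw\cdot\nabla u-\nabla\cdot(\mu\nabla u)=f\ \text{ in }Q,\qquad u=g_D\ \text{ on }\Sigma_D,\qquad \partial_\mu u=g_N\ \text{ on }\Sigma_N,
\]
with $u=u^0$ on $\Omega^0$ and $\partial_\mu u=\mu\nabla u\cdot\nu$. The matrix $\mu(x,t)$ is Borel measurable, symmetric, bounded and uniformly positive definite. The field $\bw$ is bounded, Lipschitz and solenoidal. As in \cite{BDV}, we require $\bw\cdot n_x+n_t\ge0$ on $\Sigma_N$.

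\subsection{Discrete formulation}

Let $v^{n,\pm}$ be the one-sided limits at $t^n$, and let $[v]^n=v^{n,+}-v^{n,-}$, with $v^{0,-}=v^{N,+}=0$. The scheme is to find $u_h\in V_h$ with $B_h(u_h,v)=F_h(v)$ for all $v\in V_h$. Here $B_h=D_h+A_h$, with $A_h(u,v)=\int_0^Ta(t;u,v)\,dt$ and, for $t\in J^n$,
\begin{align}
D_h(u,v)&=\sum_{n=1}^N\int_{Q^n}\partial_tu\,v+\sum_{n=0}^{N-1}\int_{\Omega^n}[u]^nv^{n,+}+\vartheta\int_{\Sigma_D}n_t^-uv,\label{eq:D}\\
a(t;u,v)&=\int_{\Omega(t)}\big(\mu\nabla u\cdot\nabla v+\bw\cdot\nabla u\,v\big)+\int_{\Gamma_D(t)}\Big(\frac\gamma huv-\partial_\mu u\,v-u\,\partial_\mu v\Big)+s^n(u,v),\nonumber\\
F_h(v)&=\int_Qfv+\int_{\Omega^0}u^0v^{0,+}+\vartheta\int_{\Sigma_D}n_t^-g_Dv\nonumber\\
&\quad+\int_0^T\Big(\int_{\Gamma_D(t)}g_D\Big(\frac\gamma hv-\partial_\mu v\Big)+\int_{\Gamma_N(t)}g_Nv\Big)dt.\nonumber
\end{align}
We have written $n_t^-=\max(-n_t,0)$. The upwind term is switched on by $\vartheta=1$. The choice $\vartheta=0$ is allowed if $|n_t|\lesssim|n_x|$ on $\Sigma_D$, and it gives the scheme of \cite{BDV}.

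For AgFEM, $s^n=0$. For ghost penalty methods, $s^n$ is a symmetric form with a local stencil such that, for the spatial functions $v$ of slab $n$,
\begin{equation}\label{eq:ghost}
h^{-2}\|v-\cE^nv\|^2_{\Omega^n_{act}}\lesssim s^n(v,v)\lesssim h^{-2}\|v-\cE^nv\|^2_{\Omega^n_{act}}+\|\nabla v\|^2_{\Omega^n_{act}} .
\end{equation}
An example is the weak AgFEM penalty of \cite{BNV,BDV}, which is a multiple of the left-hand side. Note that \eqref{eq:ghost} also holds for AgFEM.

The time sections of $\Sigma$ are null sets, so the Gauss--Green theorem gives
\begin{equation}\label{eq:ibp}
D_h(u,v)=-\sum_{n=1}^N\int_{Q^n}u\,\partial_tv-\sum_{n=1}^{N}\int_{\Omega^n}u^{n,-}[v]^n+\int_\Sigma n_tuv+\vartheta\int_{\Sigma_D}n_t^-uv .
\end{equation}

\subsection{Multilevel preconditioner}\label{sec:prec}

Put $h_\ell=2^\ell h$ and $\sigma_\ell=c_0h_\ell^2$. Let $L$ be the largest integer with $\sigma_L\le\min(T,1)$, and let $0\le\ell\le L$. A slab is \emph{$\ell$-long} if $\tau^n\ge\sigma_\ell$. A maximal block of consecutive slabs that are not $\ell$-long is an \emph{$\ell$-run}. All slabs are $0$-long.

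We define nested partitions $\cI_\ell$ of $(0,T)$, starting from the partition $\cI_0$ into slabs. The $\ell$-long slabs belong to $\cI_\ell$. In each $\ell$-run, we merge consecutive intervals of $\cI_{\ell-1}$ until the length reaches $\sigma_\ell$, and repeat. A shorter remainder is joined to its predecessor in the run, if there is one. By \eqref{eq:steps} and induction, these \emph{merged intervals} have length between $\sigma_\ell/c_1$ and $3\sigma_\ell$. Consequently:
\begin{enumerate}
\item[(I1)] every interval of $\cI_\ell$ has length $\gtrsim h_\ell^2$;
\item[(I2)] merged intervals and their neighbours in $\cI_\ell$ have length $\simeq h_\ell^2$;
\item[(I3)] the slabs adjacent to an end point of an $\ell$-long slab have length $\gtrsim h_\ell^2$.
\end{enumerate}

Let $\Theta_\ell$ consist of the Lagrange basis of degree $q$ on each $\ell$-long slab, and of the piecewise linear hat functions of $\cI_\ell$ on each $\ell$-run. Each function is extended by zero outside its slab or run. We obtain $\Theta^X_\ell$ by omitting the hat at $t=0$, and $\Theta^Y_\ell$ by omitting the hat at $t=T$, if these hats are present. Let $\phi_{\ell,z}$, $z\in h_\ell\mathbb Z^d$, be the multilinear hat functions in space. For $\ell\ge1$, set
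\[
\Psi^X_\ell=\{\psi=\phi_{\ell,z}\theta:\ \theta\in\Theta^X_\ell,\ \psi=0\text{ on }\cO,\ \psi\not\equiv0\text{ on }Q\},
\]
and define $\Psi^Y_\ell$ likewise. Let $\Psi^X_0=\Psi^Y_0$ be the nodal basis functions of $\bV$ at the free nodes. Each product $\phi_{\ell+1,z}\theta$ with $\theta\in\Theta^X_{\ell+1}$ is a combination of the corresponding products of level $\ell$ supported in its support, and likewise for $Y$.

We identify $u\in V_h$ with its vector $\mathbf u$ of values at the free nodes, and write $B_h(u,v)=\mathbf v^\top\mathbf B\mathbf u$. Let $\mathbf r_\psi$ be the vector of values of $\psi$ at the free nodes. The preconditioners are
\begin{equation}\label{eq:C}
\mathbf C_Z=\sum_{\ell=0}^L\ \sum_{\psi\in\Psi^Z_\ell}\frac{h_\ell^2}{\|\psi\|^2}\,\mathbf r_\psi\mathbf r_\psi^\top,\qquad Z\in\{X,Y\}.
\end{equation}
The norms $\|\psi\|$ are taken over uncut supports. Thus the geometry enters \eqref{eq:C} only through the choice of the functions.

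Define $\|u\|_Z^2=\mathbf u^\top\mathbf C_Z^{-1}\mathbf u$. By duality, this is the minimum of $\sum_\ell\sum_\psi h_\ell^{-2}c_\psi^2\|\psi\|^2$ over all representations $u=\sum_\ell\sum_\psi c_\psi R\psi$. Nodal bases are $L^2$-stable, so
\begin{equation}\label{eq:norm}
\|u\|_Z^2\simeq\min\Big\{\sum_\ell h_\ell^{-2}\|u_\ell\|^2:\ u=R\sum_\ell u_\ell,\ u_\ell\in\operatorname{span}\Psi^Z_\ell\Big\}.
\end{equation}
The dual norm of a functional $F$ on $V_h$ is
\begin{equation}\label{eq:dual}
\|F\|_{Z'}^2=\sum_\ell\sum_{\psi\in\Psi^Z_\ell}h_\ell^2\,F(R\psi)^2/\|\psi\|^2 .
\end{equation}
One may think of $X$ and $Y$ as discrete versions of $L^2(H^1)\cap H^{1/2}(L^2)$, with a zero condition at $t=0$ and at $t=T$, respectively. We do not use this interpretation.

\section{Numerical analysis}\label{sec:analysis}

Throughout this section, \eqref{eq:steps}, \eqref{eq:ghost} and Assumption~\ref{ass:geo} hold. For $v\in V_h$ and $t\in J^n$, we set
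\[
|v|_t^2=\|\nabla v\|^2_{\Omega(t)}+h^{-1}\|v\|^2_{\Gamma_D(t)}+s^n(v,v),\qquad \|v\|_E^2=\int_0^T\big(|v|_t^2+\|v\|^2_{\Omega(t)}\big)\,dt .
\]
The dual of the energy norm $\|\cdot\|_E$ is $\|\cdot\|_{E'}$.

\subsection{Spatial discretisation}

We first lift a discrete function to the whole space at a fixed time. The only information used about the Dirichlet boundary is (G1) and \eqref{eq:orphan}.

\begin{proposition}[Lifting]\label{prop:lift}
For $v\in V_h$ and $t\in J^n$, there are a number $m(t)$ and a function $\tilde v(t)$ on $\R^d$, both measurable in $t$, such that $|m|\lesssim\|v\|_{\Omega(t)}$ and
\[
\|\nabla v\|_{\Omega^n_{act}}+\|\tilde v-m\|_{H^1(\R^d)}+h^{-1}\|v-\tilde v\|_{\Omega^n_{act}}+h^{-1}\|\tilde v\|_{\Omega^n_{obs}}\lesssim|v|_t .
\]
\end{proposition}
\begin{proof}
Write $G=G(t)$. We use standard properties of the Lipschitz domain $\hat G$, transported by $\varphi_t$. The Poincar\'e inequality holds on $G$, and there is a bounded extension operator $\mathsf E_t:H^1(G)\to H^1(\R^d)$. Moreover, for balls $B$ of radius $r\le1$ centred in $\overline G$, we have $|B\cap G|\gtrsim r^d$ and
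\[
\inf_{c\in\R}\|f-c\|_{L^1(B\cap G)}\lesssim r\,|Df|(CB\cap G),\qquad f\in BV(G).
\]

Let $v^\circ$ equal $v(t)$ on $\Omega(t)$ and zero on the rest of $G$. Let $z$ be a vertex of a cell that is active or meets $G$. By \eqref{eq:steps}, $z$ lies within distance $(\sqrt d+c_1^2)h$ of $G$. Put $B_z=B(z,2(M+\sqrt d+c_1^2)h)$, and let $m_z$ be the mean of $v^\circ$ over $B_z\cap G$. For a large fixed $C$, put
\[
\eta_z^2=\|\nabla v\|^2_{\Omega(t)\cap B(z,Ch)}+h^{-1}\|v\|^2_{\Gamma_D(t)\cap B(z,Ch)},\qquad \epsilon_z=h^{1-d/2}\eta_z .
\]
Then $\sum_z\eta_z^2\lesssim|v|_t^2$. The measure $|Dv^\circ|$ is bounded by $|\nabla v|\,dx$ on $\Omega(t)$ plus $|v|\,d\mathcal H^{d-1}$ on $\Gamma_D(t)$. By the Cauchy--Schwarz inequality and (G1),
\[
\|v^\circ-m_z\|_{L^1(3B_z\cap G)}\lesssim h^d\epsilon_z .
\]
This has three consequences. First, $|m_{z'}-m_z|\lesssim\epsilon_z$ whenever $B_{z'}\subset3B_z$. Second, $|v-m_z|\lesssim\epsilon_z$ on every interior cell in $B_z$, by equivalence of norms for polynomials. Third, $|m_z|\lesssim\epsilon_z$ if $B_z$ contains an obstacle cell.

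Let $K$ be an active cell with vertex $z$. A node of $K$ is well-posed, or has its root in $B_z$, or is an orphan. In the last case $B_z$ contains an obstacle cell, by \eqref{eq:orphan}. In all cases the nodal value of $\cE^nv$ is within $C\epsilon_z$ of $m_z$. Hence
\begin{equation}\label{eq:cell}
\|v-m_z\|_K\lesssim h\eta_z+\|v-\cE^nv\|_K .
\end{equation}
An inverse inequality and \eqref{eq:ghost} now bound $\|\nabla v\|_{\Omega^n_{act}}$.

Let $\bar v$ be the multilinear interpolant of the values $m_z$, restricted to $G$. Then $\|\bar v\|_G\lesssim\|v\|_{\Omega(t)}$. The first consequence gives $\|\nabla\bar v\|_G\lesssim|v|_t$, and $|\bar v-m_z|\lesssim\epsilon_z$ on $B_z\cap G$. Let $m$ be the mean of $\bar v$ over $G$, and set $\tilde v=m+\mathsf E_t(\bar v-m)$. The bounds for $m$ and $\tilde v-m$ follow. Since $|B_z\cap G|\gtrsim h^d$, the Poincar\'e inequality on $B_z$ gives
\[
\|\tilde v-m_z\|_{B_z}\lesssim h\eta_z+h\|\nabla\tilde v\|_{B_z}.
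\]
On active cells, combine this with \eqref{eq:cell}. On obstacle cells, combine it with the third consequence. Summing the squares completes the proof.
\end{proof}

\subsection{Stability analysis}

\begin{proposition}[Energy stability]\label{prop:energy}
There is $\gamma_0$ such that, for $\gamma\ge\gamma_0$ and $u,v\in V_h$,
\[
|A_h(u,v)|\lesssim\|u\|_E\|v\|_E,\qquad \|u\|_E\lesssim\|B_h(u,\cdot)\|_{E'},\qquad \|v\|_E\lesssim\|B_h(\cdot,v)\|_{E'} .
\]
\end{proposition}
\begin{proof}
By (G1), an inverse inequality and Proposition~\ref{prop:lift}, we have $h^{1/2}\|\nabla u\|_{\Gamma_D(t)}\lesssim|u|_t$. Hence
\begin{equation}\label{eq:abound}
|a(t;u,v)|\lesssim|u|_t\big(|v|_t+\|v\|_{\Omega(t)}\big),
\end{equation}
which proves the first bound.

Let $F=B_h(u,\cdot)$. Average \eqref{eq:D} and \eqref{eq:ibp} with $v=u$, and integrate the convective term by parts. The resulting lateral terms are
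\[
\tfrac12\int_\Sigma(n_t+\bw\cdot n_x)u^2+\vartheta\int_{\Sigma_D}n_t^-u^2\ \ge\ -C\int_0^T\|u\|^2_{\Gamma_D(t)}\,dt .
\]
The two consistency terms of Nitsche's method are bounded by $C|u|_t\,h^{-1/2}\|u\|_{\Gamma_D(t)}$. For large $\gamma$, Young's inequality absorbs all these terms. The same computation applies to the test function $u1_{(0,t^n)}$, so
\begin{equation}\label{eq:coer}
\max_n\|u^{n,-}\|^2_{\Omega^n}+\int_0^T|u|_t^2\,dt\lesssim\|F\|_{E'}\|u\|_E .
\end{equation}

It remains to bound the $L^2$ norm. Proposition~\ref{prop:lift} gives $\|u\|_{\Omega(t)}\lesssim|u|_t+|m(t)|$. Fix a slab $J^n$, and apply (G2) with $r=1/\Lambda$ at any of its points. If $B'\times J^n\subset\cO$, then $\frac12B'$ is covered by obstacle cells, and $|m(t)|\lesssim|u|_t$.

Otherwise $B'\times J^n\subset Q$. Choose $\phi\in\bar V$ supported in $\frac12B'$, with $\int\phi=1$ and $\|\phi\|_{H^1}\lesssim1$. Put $g(t)=\int u(t)\phi$, so that $|m-g|\lesssim|u|_t$ on $J^n$. Following \cite{Tho}, test with $v=(t-t^{n-1})g'\phi$ on $J^n$, extended by zero. By Lemma~\ref{lem:ext}(iii), $v\in V_h$. We have $D_h(u,v)\gtrsim\tau^n\|g'\|^2_{J^n}$ and $\|v\|_E\lesssim\tau^n\|g'\|_{J^n}$. Let $F_n$ be the restriction of $F$ to slab $n$. Then \eqref{eq:abound} gives
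\[
\|g'\|_{J^n}^2\lesssim\|F_n\|_{E'}^2+\int_{J^n}|u|_t^2\,dt .
\]
Also $\|g\|^2_{J^n}\lesssim\tau^n\|u^{n,-}\|^2_{\Omega^n}+(\tau^n)^2\|g'\|^2_{J^n}$ and $\sum_n\|F_n\|^2_{E'}=\|F\|^2_{E'}$. Summing over $n$ and using \eqref{eq:coer}, we get
\[
\|u\|_E^2\lesssim(1+T)\|F\|_{E'}\|u\|_E+\|F\|^2_{E'} .
\]
This proves the second bound. The third follows because a square matrix and its transpose have the same singular values.
\end{proof}

\begin{proposition}[Continuity]\label{prop:cont}
For $u,v\in V_h$, we have $\|u\|_E\lesssim\|u\|_X$, $\|v\|_E\lesssim\|v\|_Y$ and $|B_h(u,v)|\lesssim\|u\|_X\|v\|_Y$. Moreover,
\begin{equation}\label{eq:dg}
\|u\|_{Q_{act}}\lesssim h_L\|u\|_X,\qquad \sup_t\|u\|^2_{\Omega(t)}+\sum_{n=0}^N\|[u]^n\|^2_{\Omega^n}\lesssim(L+1)\|u\|_X^2 .
\end{equation}
\end{proposition}
\begin{proof}
Take a minimising decomposition in \eqref{eq:norm}. Put $\alpha_\ell=h_\ell^{-1}\|u_\ell\|$ and $u_c=\sum_{\ell\ge1}u_\ell$. Multilinear functions are harmonic. For $1\le k\le\ell$, integration by parts on the cells of level $\ell$ therefore gives the usual strengthened Cauchy--Schwarz inequality
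\[
|(\nabla u_\ell,\nabla u_k)|\lesssim h_\ell^{-3/2}\|u_\ell\|\;h_k^{-1/2}\|u_k\|=2^{(k-\ell)/2}\alpha_\ell\alpha_k .
\]
Hence $\|\nabla u_c\|\lesssim\|u\|_X$.

Now redefine $u_0\in\bV$ to equal $u-u_c$ at the nodes of active cells and zero at the other nodes, and update $\alpha_0$. By Lemma~\ref{lem:ext}(i) and (ii), we still have $\sum_\ell\alpha_\ell^2\lesssim\|u\|_X^2$. In addition,
\[
u=\sum_{\ell=0}^Lu_\ell\ \text{ on }Q_{act},\qquad u_\ell=0\ \text{ a.e.\ on }\Sigma_D\ \text{ for }\ell\ge1 .
\]
Decompose $v$ in the same way, with $\alpha'_k=h_k^{-1}\|v_k\|$.

The first bound in \eqref{eq:dg} follows from $\sum_\ell h_\ell\alpha_\ell\lesssim h_L\|u\|_X$. Inverse inequalities and (G1) bound the gradient and Nitsche terms of $u_0$ by $\alpha_0$. The penalty $s^n$ is bounded using \eqref{eq:ghost} and Lemma~\ref{lem:ext}(i) and (ii). Thus $\|u\|_E\lesssim\|u\|_X$, and likewise $\|v\|_E\lesssim\|v\|_Y$. This bounds $A_h$.

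For $D_h$, (I1) and inverse inequalities in time give
\[
h_\ell^2\sum_n\|\partial_tu_\ell\|^2_{\R^d\times J^n}+\sup_t\|u_\ell(t)\|_{\R^d}^2+\sum_n\|[u_\ell]^n\|^2_{\R^d}\lesssim\alpha_\ell^2 .
\]
Summation over $\ell$ yields the second bound in \eqref{eq:dg}. For $0\le n<N$, the jump $[u_\ell]^n$ vanishes unless $t^n$ is an end point of an $\ell$-long slab. At such a node, (I3) gives $\|v_k^{n,+}\|_{\R^d}\lesssim h_\ell^{-1}\|v_k\|_{\R^d\times J^{n+1}}$. So the two sums in \eqref{eq:D}, evaluated at $(u_\ell,v_k)$, are bounded by
\[
Ch_\ell^{-2}\|u_\ell\|\|v_k\|=C2^{k-\ell}\alpha_\ell\alpha'_k .
\]
We use this for $k\le\ell$. For $k>\ell$ we use \eqref{eq:ibp}, whose two sums are bounded by $C2^{\ell-k}\alpha_\ell\alpha_k'$ in the same way.

The integrals over $\Sigma_D$ vanish unless $k=\ell=0$. In that case (G1) and $\tau^n\ge c_0h^2$ bound them by $C\alpha_0\alpha_0'$. On $\Sigma_N$ we have $|n_t|\lesssim|n_x|$, so $\int_{\Sigma_N}|n_t|u_\ell^2\lesssim h_\ell^{-1}\|u_\ell\|^2=h_\ell\alpha_\ell^2$, and likewise for $v_k$. Altogether,
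\[
|D_h(u,v)|\lesssim\sum_{\ell,k}\big(2^{-|\ell-k|}+(h_\ell h_k)^{1/2}\big)\alpha_\ell\alpha'_k\lesssim\|u\|_X\|v\|_Y .\qedhere
\]
\end{proof}

\subsection{Multilevel decomposition}

We need one lemma in space and one in time. Let $\mathcal K_\ell$ be the set of cells of the grid $h_\ell\mathbb Z^d$, and let $x_K$ be the centre of $K$. The first lemma is the $L^2$ case of the square function estimate in \cite{Dor}.

\begin{lemma}\label{lem:square}
For fixed $C_1$ and every $f\in H^1(\R^d)$,
\[
\sum_{\ell\ge0}h_\ell^{-2}\sum_{K\in\mathcal K_\ell}\ \min_{\pi\text{ affine}}\|f-\pi\|^2_{B(x_K,C_1h_\ell)}\lesssim\|\nabla f\|^2_{\R^d}.
\]
\end{lemma}
\begin{proof}
Split $f=f^<+f^>$ at the frequency $|\xi|=1/h_\ell$. The inner sum is $\lesssim h_\ell^4\|\nabla^2f^<\|^2_{\R^d}+\|f^>\|^2_{\R^d}$. Now use Plancherel's theorem and $\sum_\ell\min(h_\ell^2|\xi|^4,h_\ell^{-2})\lesssim|\xi|^2$.
\end{proof}

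Let $P_\ell$ be the $L^2(0,T)$ projection onto the functions that are polynomials of degree $q$ on the $\ell$-long slabs and constant on the merged intervals of $\cI_\ell$. In particular, $P_0$ projects onto $\bT$. For $g,\theta\in\bT$, let
\[
b(g,\theta)=\sum_{n=1}^N\int_{J^n}g'\theta+\sum_{n=0}^{N-1}[g]^n\theta^{n,+}.
\]

\begin{lemma}\label{lem:time}
Let $J$ consist of boundedly many consecutive intervals of $\cI_\ell$, each of length $\simeq h_\ell^2$. For $g\in\bT$ there is a constant $c$, equal to zero if $J$ starts at $t=0$, such that
\[
\|P_\ell g-c\|_J^2\lesssim h_\ell^2\sum_{\theta\in\Theta^Y_\ell,\ \operatorname{supp}\theta\subset\overline J}b(g,\theta)^2 .
\]
\end{lemma}
\begin{proof}
Let $\varrho^2$ be the sum on the right, and let $\bar g_I$ be the mean of $g$ on $I$. Let $I,I'\subset J$ be consecutive, and let $\eta$ be the continuous hat function at their common end point. It is a combination, with bounded coefficients, of boundedly many $\theta$ in the sum. Since $b(g,\eta)=-\int g\eta'=\bar g_{I'}-\bar g_I$, we get $|\bar g_{I'}-\bar g_I|\lesssim\varrho$. If $J$ starts at $0$, the hat at $0$ gives $|\bar g_I|\lesssim\varrho$ for the first interval in the same way.

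On an $\ell$-long slab $J^n\subset J$, take $\eta=(t-t^{n-1})g'$, extended by zero. Let $o$ be the oscillation of $g$ on $J^n$. By scaling, $b(g,\eta)\gtrsim o^2$ and $\|\eta\|_{L^\infty}\lesssim o$, so $o\lesssim\varrho$. Thus $P_\ell g$ is within $C\varrho$ of the required constant on all of $J$.
\end{proof}

\begin{proposition}[Control of the multilevel norms]\label{prop:key}
For $u,v\in V_h$,
\[
\|u\|_X\lesssim\|u\|_E+\|D_h(u,\cdot)\|_{Y'},\qquad \|v\|_Y\lesssim\|v\|_E+\|D_h(\cdot,v)\|_{X'} .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: extension.} With $\tilde u$ and $m$ from Proposition~\ref{prop:lift}, define
\[
U=u\ \text{ on }Q_{act},\qquad U=0\ \text{ on each }\Omega^n_{obs}\times J^n,\qquad U=P_0\tilde u\ \text{ elsewhere}.
\]
Then $U(x,\cdot)\in\bT$ and $U=P_0m+P_0(\tilde u-m)+e$, with $\|e\|\lesssim h\|u\|_E$. We apply Lemma~\ref{lem:square} to the second term and use $\sum_\ell h_\ell^{-2}\lesssim h^{-2}$ for the third. For every fixed $C_1$, this gives
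\begin{equation}\label{eq:squareU}
\sum_\ell h_\ell^{-2}\sum_{K\in\mathcal K_\ell}\int_0^T\min_{\pi\text{ affine}}\|U(t)-\pi\|^2_{B(x_K,C_1h_\ell)}\,dt\lesssim\|u\|_E^2 .
\end{equation}
Also, $\|U\|_{S\times(0,T)}\lesssim\|u\|_E$ for every fixed bounded set $S$.

\emph{Step 2: decomposition.} For $1\le\ell\le L$, let $S^x_\ell f$ be the combination of the $\phi_{\ell,z}$ whose coefficients are the means of $f$ over the balls $B(z,h_\ell)$. It reproduces affine functions. For $g\in\bT$, let $S^t_\ell g\in\operatorname{span}\Theta^X_\ell$ equal $g$ on the $\ell$-long slabs. The coefficient of each hat is the mean of $g$ over a fixed interval of $\cI_\ell$ in its support.

Define $\Pi_\ell f$ by expanding $S^x_\ell S^t_\ell f$ in the product basis and deleting the products that do not vanish on $\cO$. Put $\Pi_0f=f$, $\Pi_{L+1}f=0$ and $\Delta_\ell=\Pi_\ell U-\Pi_{\ell+1}U$.

For $\ell\ge1$, nestedness shows that $\Delta_\ell$ is a combination of level-$\ell$ products that vanish on $\cO$. Deleting those that vanish on $Q$ gives $u_\ell\in\operatorname{span}\Psi^X_\ell$. The support of a product is a union of fine space-time cells, so the deleted products vanish on $Q_{act}$. Hence $u=\Delta_0+\sum_{\ell\ge1}u_\ell$ on $Q_{act}$. Let $u_0\in\operatorname{span}\Psi^X_0$ take the values of $\Delta_0$ at the free nodes. Then $u=R\sum_\ell u_\ell$, and it suffices to bound $\sum_\ell h_\ell^{-2}\|u_\ell\|^2$.

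Fix a constant $\Lambda_1$, depending only on $d,c_0,c_1,\Lambda,M$, and large enough for the inclusions below. Only boundedly many levels satisfy $\Lambda_1h_\ell>1/\Lambda$. For these, $h_\ell\simeq1$ and $\|u_\ell\|\lesssim\|u\|_E$ by Step 1. From now on we assume $r:=\Lambda_1h_\ell\le1/\Lambda$. If $\ell=L$, this gives $\sigma_{L+1}\le1$, and so $T<\sigma_{L+1}$ by the maximality of $L$.

\emph{Step 3: patches.} Let $\omega=K\times I$, with $K\in\mathcal K_\ell$ and $I\in\cI_\ell$. We call $\omega$ \emph{long} if $\ell<L$ and $I$ is an $(\ell+1)$-long slab, and then put $\hat I=I$. Otherwise we call $\omega$ \emph{parabolic}. In that case, for $\ell<L$, let $\hat I$ be the union of the merged interval of $\cI_{\ell+1}$ containing $I$ and its neighbours. For $\ell=L$, let $\hat I=(0,T)$. By (I2), parabolic cells satisfy $|\hat I|\lesssim h_\ell^2$, with a constant independent of $\Lambda_1$.

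The patch $\hat\omega=B(x_K,5\sqrt d\,h_\ell)\times\hat I$ contains the supports and the averaging sets of all basis functions of levels $\ell$ and $\ell+1$ that are nonzero on $\omega$. Stability of the nodal bases gives
\begin{equation}\label{eq:loc}
\|u_\ell\|^2\lesssim\sum_{\omega:\ \hat\omega\cap Q\ne\emptyset}\|\Delta_\ell\|^2_\omega .
\end{equation}
The operators $\Pi_\ell$ and $\Pi_{\ell+1}$ depend on their argument $f$ only through $P_\ell f$. Hence
\[
\|\Pi_\ell f\|_\omega+\|\Pi_{\ell+1}f\|_\omega\lesssim\|P_\ell f\|_{\hat\omega}.
\]

We call $\omega$ \emph{regular} if $\hat\omega\cap\cO=\emptyset$ and, in the parabolic case, $\hat I$ does not start at $0$. On a regular long cell, both operators reproduce all functions that are affine in $x$ and polynomial of degree $q$ in $t$. On a regular parabolic cell, both reproduce the time-independent affine functions. We call these functions \emph{admissible} for $\omega$. The zero function is admissible for every cell. Thus
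\begin{equation}\label{eq:adm}
\|\Delta_\ell\|_\omega\lesssim\|P_\ell U-\pi\|_{\hat\omega}\qquad\text{for every admissible }\pi .
\end{equation}

\emph{Step 4: local estimate.} Let $\omega$ occur in \eqref{eq:loc}. Choose $(x,t)\in\hat\omega\cap\cO$ if this set is nonempty, and $(x,t)\in\hat\omega\cap Q$ otherwise, with $t$ inside a slab. Apply (G2) at this point with radius $r$. We have $\hat I\subset J_r(t)$.

Let $K^*=B(x_K,C_1h_\ell)$, with $C_1$ so large that $K^*$ contains $B(x_K,5\sqrt d\,h_\ell)$ and $B(x,\Lambda r)$. At each time, let $\pi_1$ be the $L^2(K^*)$ projection of $U$ onto affine functions. We will choose an interval $J\supset\hat I$ and put $\beta_\omega=\|U-\pi_1\|_{K^*\times J}$. We claim that
\begin{equation}\label{eq:claim}
\|\Delta_\ell\|_\omega\lesssim\beta_\omega+\rho_\omega,
\end{equation}
where $\rho_\omega=0$ in Cases 1 and 2, and $\rho_\omega$ is given by \eqref{eq:rho} in Case 3.

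\emph{Case 1: alternative (a) holds.} Take $J=\hat I$. Then $U=0$ on $\frac12B'\times J$. Equivalence of norms for affine functions gives $\|\pi_1\|_{K^*\times J}\lesssim\|\pi_1\|_{\frac12B'\times J}\le\beta_\omega$. Hence $\|U\|_{\hat\omega}\lesssim\beta_\omega$, and \eqref{eq:adm} applies with $\pi=0$.

\emph{Case 2: $\omega$ is long and regular.} Take $J=\hat I$, and use \eqref{eq:adm} with $\pi=\pi_1$.

\emph{Case 3: all other cells.} Here $B'\times J_r(t)\subset Q$. Either $\omega$ is parabolic, or $(x,t)\in\cO$ and (c) holds. In both situations the slab containing $t$ has length $\lesssim h_\ell^2$, so $|J_r(t)|\lesssim h_\ell^2$. Let $J$ be the union of the intervals of $\cI_\ell$ contained in $J_r(t)$. By (I1), Lemma~\ref{lem:time} applies to $J$.

Choose hats $\phi_i=\phi_{\ell,z_i}$, $0\le i\le d$, supported in $\frac12B'$, with $z_i=z_0+h_\ell e_i$ for $i\ge1$. Put
\[
g_i(t')=h_\ell^{-d}\int_{\R^d}u(t')\phi_i\,dx,\qquad g_i\in\bT .
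\]
At each time, let $\pi_2$ be the affine function with values $g_i$ at the points $z_i$. We have $h_\ell^{-d}\int\pi\phi_i=\pi(z_i)$ for affine $\pi$, and $U=u$ on $\frac12B'\times J$. Therefore $\|\pi_1-\pi_2\|_{K^*\times J}\lesssim\beta_\omega$.

If $\theta\in\Theta^Y_\ell$ is supported in $\overline J$, then $\phi_i\theta$ does not see the boundary, and
\[
D_h(u,\phi_i\theta)=h_\ell^d\,b(g_i,\theta).
\]
Let $\pi_3$ be the time-independent affine function whose value at $z_i$ is the constant of Lemma~\ref{lem:time} for $g_i$. That lemma gives
\begin{equation}\label{eq:rho}
\|P_\ell U-\pi_3\|_{K^*\times J}\lesssim\beta_\omega+\rho_\omega,\qquad \rho_\omega^2=h_\ell^{2-d}\sum_{i=0}^d\ \sum_{\theta\in\Theta^Y_\ell,\ \operatorname{supp}\theta\subset\overline J}D_h(u,\phi_i\theta)^2 .
\end{equation}
If $\omega$ is regular, then $\pi_3$ is admissible. If $\hat I$ starts at $0$, then $\pi_3=0$. In both cases \eqref{eq:claim} follows.

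Otherwise $(x,t)\in\cO$, and (c) provides a cylinder $B''\times J''\subset\cO$. Every interval of $\cI_\ell$ meeting $J_r(t)$ has length at most $\max(3\sigma_\ell,\Lambda hr)\le r^2/(2\Lambda)$. So $J''$ contains some $I''\in\cI_\ell$, and $U=0$ on $\frac12B''\times I''$. Since $\pi_3$ does not depend on time, \eqref{eq:rho} gives
\[
\|\pi_3\|_{K^*\times J}\lesssim\|\pi_3\|_{\frac12B''\times I''}\lesssim\beta_\omega+\rho_\omega .
\]
Now \eqref{eq:adm} with $\pi=0$ proves \eqref{eq:claim}.

\emph{Step 5: summation.} Each $J$ consists of boundedly many consecutive intervals of $\cI_\ell$, one of which is $I$. Hence \eqref{eq:squareU} gives $\sum_\ell h_\ell^{-2}\sum_\omega\beta_\omega^2\lesssim\|u\|_E^2$.

Each function $\psi=\phi_i\theta$ in \eqref{eq:rho} is used by boundedly many cells. It satisfies $\|\psi\|^2\simeq h_\ell^{d+2}$, and $R\psi=\psi$ by Lemma~\ref{lem:ext}(iii). For $\ell\ge1$ it belongs to $\Psi^Y_\ell$. For $\ell=0$ it is a bounded combination of boundedly many elements of $\Psi^Y_0$ with the same two properties. By \eqref{eq:dual},
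\[
\sum_\ell h_\ell^{-2}\sum_\omega\rho_\omega^2\lesssim\|D_h(u,\cdot)\|^2_{Y'} .
\]
With \eqref{eq:norm}, \eqref{eq:loc} and \eqref{eq:claim}, this proves the first inequality.

For the second, reverse time. This preserves Assumption~\ref{ass:geo} and all the properties of the partitions that we used, and it exchanges $X$ and $Y$. The proof evaluated $D_h$ only at test functions $\psi$ that vanish a.e.\ on $\Sigma$. For these, \eqref{eq:ibp} shows that $D_h(\psi,v)$ is the form \eqref{eq:D} for the reversed domain, with trial function $v$ and test function $\psi$.
\end{proof}

\subsection{Solving the discrete system}

\begin{theorem}[Uniform preconditioning]\label{thm:main}
Let \eqref{eq:steps}, \eqref{eq:ghost} and Assumption~\ref{ass:geo} hold, and let $\gamma\ge\gamma_0$. Then
\begin{equation}\label{eq:iso}
\|u\|_X\simeq\sup_{0\ne v\in V_h}\frac{B_h(u,v)}{\|v\|_Y}\qquad\text{for all }u\in V_h .
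\end{equation}
Equivalently, the eigenvalues of $\mathbf C_X\mathbf B^\top\mathbf C_Y\mathbf B$ lie in an interval $[C^{-1},C]$. The constant $C$ does not depend on $h$, the time mesh or the cuts. It does not depend on $T$ either if, for each $n$, there is a ball $B'$ of radius $1/\Lambda$ with $B'\times J^n\subset\cO$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:cont} bounds the supremum from above. It also gives $\|\cdot\|_{X'}\lesssim\|\cdot\|_{E'}$ and $\|\cdot\|_{Y'}\lesssim\|\cdot\|_{E'}$. Since $D_h=B_h-A_h$, Propositions~\ref{prop:energy} and \ref{prop:key} imply
\begin{equation}\label{eq:two}
\|u\|_X\lesssim\|u\|_E+\|B_h(u,\cdot)\|_{Y'},\qquad \|z\|_Y\lesssim\|z\|_E+\|B_h(\cdot,z)\|_{X'}\lesssim\|B_h(\cdot,z)\|_{E'} .
\end{equation}
Given $u$, let $z\in V_h$ solve $B_h(v,z)=(u,v)_E$ for all $v\in V_h$. The second inequality in \eqref{eq:two} gives $\|z\|_Y\lesssim\|u\|_E$. Therefore
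\[
\|u\|_E^2=B_h(u,z)\lesssim\|B_h(u,\cdot)\|_{Y'}\|u\|_E .
\]
Inserting this in the first inequality of \eqref{eq:two} proves \eqref{eq:iso}. In matrix form, \eqref{eq:iso} reads $\mathbf u^\top\mathbf C_X^{-1}\mathbf u\simeq\mathbf u^\top\mathbf B^\top\mathbf C_Y\mathbf B\mathbf u$.

The final time entered the constants only through the $L^2$ bound in Proposition~\ref{prop:energy}, on slabs without a ball in the obstacle. This proves the last statement.
\end{proof}

Let $\mathsf n=Nh^{-d}$, which is the order of the number of background space-time cells. It is comparable to the number of unknowns if $\Omega(t)$ always contains a ball of fixed radius. The \emph{depth} of an algorithm is the length of its longest chain of dependent arithmetic operations.

\begin{corollary}[Complexity]\label{cor:cost}
Let $\mathbf f$ represent $F_h$. Apply the conjugate gradient method, preconditioned by $\mathbf C_X$, to $\mathbf B^\top\mathbf C_Y\mathbf B\mathbf u=\mathbf B^\top\mathbf C_Y\mathbf f$. The iterates satisfy
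\[
\|u_h-u^{(k)}\|_X\le C\varrho^k\|u_h-u^{(0)}\|_X,
\]
where $C$ and $\varrho<1$ are uniform as in Theorem~\ref{thm:main}. Each iteration takes $O(\mathsf n)$ operations and has depth $O(\log\mathsf n)$.
\end{corollary}
\begin{proof}
The rate is the standard consequence of Theorem~\ref{thm:main}. The matrix $\mathbf B$ has boundedly many nonzero entries per row and column. By (I1) and (I2), so do the transfer matrices between consecutive levels of the product bases. To apply \eqref{eq:C}, restrict successively to all levels and multiply by the diagonal weights, which are zero outside $\Psi^Z_\ell$. Then prolong and add successively. Level $\ell$ costs $O(Nh_\ell^{-d})$ operations at depth $O(1)$, and $L\lesssim\log h^{-1}$. Inner products have depth $O(\log\mathsf n)$.
\end{proof}

\begin{remark}
The preconditioned residual $\|F_h-B_h(u^{(k)},\cdot)\|_{Y'}$ is computable, and by \eqref{eq:iso} it is equivalent to the algebraic error. By Proposition~\ref{prop:cont}, it controls this error in the energy norm. It also controls the $L^\infty(L^2)$ norm and the jumps, up to the factor $\sqrt{L+1}$. For comparison, any method that solves the slabs one after another has depth at least $N$.
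\end{remark}

\section{Admissible geometries}\label{sec:geo}

\subsection{Moving Lipschitz domains}

The following class contains pure Dirichlet and pure Neumann problems. It also contains mixed problems whose Dirichlet boundary is the contact surface with a Lipschitz obstacle.

\begin{proposition}\label{prop:lip}
Let $\Omega(t)=\varphi_t(\hat\Omega)$, where $\hat\Omega\subset\hat G$ is a Lipschitz domain and $\hat G\setminus\overline{\hat\Omega}$ is empty or has Lipschitz boundary. Then Assumption~\ref{ass:geo} holds for all time meshes satisfying \eqref{eq:steps}, with $\Lambda$ depending only on $d,c_1,\hat\Omega,\hat G$. There are no orphans, and $\vartheta=0$ is allowed.
\end{proposition}
\begin{proof}
The sections $\Gamma_D(t)$ are uniformly bi-Lipschitz images of a subset of $\partial\hat\Omega$, and $|n_t|\le c_1|n_x|$. With $\tau^n\le c_1h$, this gives (G1).

Let $(x,t)$ lie in $Q$ or in $\cO$. The section of that set at time $t$ has the corkscrew property. For small $r$, it therefore contains a ball of radius $(1+c_1^2)r$ within distance $Cr$ of $x$. During $J_r(t)$, each point $\varphi_t(\xi)$ moves by at most $c_1\max(r^2,c_1h)\le c_1^2r$. The concentric ball of radius $r$ thus stays in the same set. So (a) holds on $\cO$ and (b) holds on $Q$. The latter excludes orphans.
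\end{proof}

\begin{corollary}[Slab systems]\label{cor:slab}
In the setting of Proposition~\ref{prop:lip}, let $\mathbf B^n$ be the matrix of slab $n$. Let $\mathbf C^n$ be the matrix \eqref{eq:C} for this slab alone. It involves only spatial coarsening, up to $h_L\simeq\sqrt{\tau^n}$. Then the condition number of $\mathbf C^n(\mathbf B^n)^\top\mathbf C^n\mathbf B^n$ is uniformly bounded. Without preconditioning, $\kappa_2(\mathbf B^n)\lesssim\tau^n/h^2$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $N=1$ and $T=\tau^n$. The slab is $\ell$-long for all $\ell\le L$, so $\mathbf C_X=\mathbf C_Y$. By \eqref{eq:norm} and \eqref{eq:dg}, both $\|u\|_X^2$ and $\|u\|_Y^2$ lie between fixed multiples of $h_L^{-2}h^d\tau^n|\mathbf u|^2$ and $h^{-2}h^d\tau^n|\mathbf u|^2$. Hence \eqref{eq:iso} gives $\kappa_2(\mathbf B^n)\lesssim h_L^2/h^2$.
\end{proof}

\subsection{Domains with topology change}

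Let $G(t)=G$ be a fixed box, and let $\Phi\in C^2(\overline G\times[0,T])$ be positive on $\partial G\times[0,T]$. Let $Q=\{\Phi<0\}\cap\cG$, so that $\Sigma=\Sigma_D$. A point with $\Phi=0$ and $\nabla\Phi=0$ is \emph{critical}. We assume that there are finitely many critical points, and that each satisfies
\begin{equation}\label{eq:morse}
0<t<T,\qquad\det\nabla^2\Phi\ne0,\qquad\partial_t\Phi\ne0 .
\end{equation}
These are the nondegenerate transitions of \cite{OR1,OR2}, with either sign of $\partial_t\Phi$. They comprise merging and splitting, and the creation and disappearance of islands, holes and tunnels. The set $Q$ has Lipschitz boundary, but the normal velocity $-\partial_t\Phi/|\nabla\Phi|$ is unbounded. We take $\vartheta=1$.

Let $\delta(t)$ be the minimum of $1$ and the distance from $t$ to the critical times. In addition to \eqref{eq:steps}, we require
\begin{equation}\label{eq:grade}
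\tau^n\le c_1h\max\big(h,\delta(t)^{1/2}\big)\qquad\text{for all }t\in J^n .
\end{equation}
Since $\delta^{-1/2}$ is integrable, $N\lesssim h^{-1}$ slabs suffice.

\begin{proposition}\label{prop:morse}
Under \eqref{eq:steps}, \eqref{eq:morse} and \eqref{eq:grade}, Assumption~\ref{ass:geo} holds with $\Lambda$ depending only on $\Phi,G,T,c_1$. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:cost} hold through all the changes of topology.
\end{proposition}
\begin{proof}
\emph{Condition (G1).} Away from the critical points, the sections are uniformly $C^1$ and the velocity is bounded, so (G1) is clear. Near a critical point, use orthonormal coordinates that diagonalise its Hessian. Then $\partial_i^2\Phi\ne0$ and $\partial_t\Phi\ne0$ in a fixed convex neighbourhood. There, each line parallel to a spatial axis meets $\Gamma_D(t)$ at most twice, and each line parallel to the time axis meets $\Sigma$ at most once. The area formula gives both bounds.

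\emph{Condition (G2).} We first show that
\begin{equation}\label{eq:delta}
\delta(t)\lesssim|\Phi(x,t)|+|\nabla\Phi(x,t)|^2 .
\end{equation}
By compactness, it suffices to work near a critical point, which we place at the origin. There \eqref{eq:morse} gives $|x|\lesssim|\nabla\Phi|+|t|$ and $|t|\lesssim|\Phi|+|x|^2$, and \eqref{eq:delta} follows.

In a fixed neighbourhood of $\partial G$ we have $\Phi>0$, and (a) is clear. Elsewhere, all the balls below lie in $G$ once $r$ is small. Put $f=\Phi(x,t)\ne0$, $g=\nabla\Phi(x,t)$ and $\varsigma=\operatorname{sign}f$. By \eqref{eq:grade}, \eqref{eq:delta} and $h\le r$,
\[
|J_r(t)|\lesssim r^2+r|g|+r|f|^{1/2}.
\]
Taylor's formula and Young's inequality give a constant $C_0$ such that, for $t'\in J_r(t)$ and $|y-x|\le\lambda r$,
\begin{equation}\label{eq:taylor}
\varsigma\Phi(y,t')\ge\tfrac12|f|+\varsigma g\cdot(y-x)-C_0r|g|-C_0(1+\lambda^2)r^2 .
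\end{equation}
Put $A_1=C_0(1+(C_0+3)^2)$ and $A_2=2(1+C_0)A_1+4C_0$. We distinguish three cases.

(i) If $|g|>A_1r$, centre $B'$ at $x+(C_0+2)r\varsigma g/|g|$. Then \eqref{eq:taylor}, with $\lambda=C_0+3$, gives $\varsigma\Phi>0$ on $B'\times J_r(t)$. So (a) or (b) holds.

(ii) If $|g|\le A_1r$ and $|f|>A_2r^2$, the same conclusion holds for $B'=B(x,r)$, with $\lambda=1$.

(iii) Suppose that $|g|\le A_1r$ and $|f|\le A_2r^2$. Then $|J_r(t)|\lesssim r^2$, and for small $r$ the point $(x,t)$ is arbitrarily close to a critical point. Let $H$ be the Hessian at that critical point. For $t'\in J_r(t)$,
\[
\Phi(y,t')=\tfrac12(y-x)^\top H(y-x)+O(r^2+r|y-x|)+o(|y-x|^2).
\]
Let $e$ be a unit eigenvector for the largest eigenvalue $\kappa\ne0$ of $H$. Centre $B'$ at $x+\lambda re$, with $\lambda$ large and fixed. For small $r$, the function $\Phi$ has the sign of $\kappa$ on $B'\times J_r(t)$. This gives (a) if $\kappa>0$, and (b) if $\kappa<0$ and $f<0$.

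Finally, let $\kappa<0$ and $f>0$. By \eqref{eq:delta}, $\delta\lesssim r^2$ on $J_r(t)$. By \eqref{eq:grade}, the slabs meeting $J_r(t)$ therefore have length $\lesssim hr$. Consider the times $t'$ with $r^2/2<|t'-t|<r^2$, on the side of $t$ where $\Phi(x,\cdot)$ is larger. They lie in $(0,T)$, and $\Phi(x,t')\ge cr^2$ because $\partial_t\Phi\ne0$. Since $|\nabla\Phi(x,t')|\lesssim r$, we have $\Phi(y,t')>0$ for $|y-x|<\epsilon r$, with a small fixed $\epsilon$. This proves (c).
\end{proof}

\begin{remark}
In case (iii), any negative eigenvalue of $H$ yields a ball in $Q$ in the same way. For large $M$, orphans therefore occur only within distance $O(h)$ in space and $O(h^2)$ in time of the birth or death of an island. Everywhere else, the FE space is the usual aggregated one.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that the space-time unfitted system on a moving domain can be solved with linear work and logarithmic depth per digit of accuracy, as in the best known results on a fixed cylinder. The preconditioner needs no coarse geometry, no cut-cell quadrature and no inner solver. The bounds persist through all nondegenerate changes of topology of a Dirichlet boundary.

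The result concerns the algebraic problem, and we prove no new estimate of the discretisation error. We have assumed a Cartesian background mesh and exact integration, and we report no computations. The constants depend on the P\'eclet number and on the polynomial degrees, whereas the fixed-domain preconditioner of \cite{Sme} is robust in $q$. Time steps much smaller than $h^2$ are not covered. Neither are changes of topology of a Neumann boundary, such as the colliding disks computed in \cite{BDV}, where the uniform extension property used in Proposition~\ref{prop:lift} fails.

\begin{thebibliography}{99}\small
\bibitem{And} R. Andreev. Wavelet-in-time multigrid-in-space preconditioning of parabolic evolution equations. \emph{SIAM J. Sci. Comput.} 38 (2016), A216--A242.
\bibitem{BDV} S. Badia, H. Dilip and F. Verdugo. Space-time unfitted finite element methods for time-dependent problems on moving domains. \emph{Comput. Math. Appl.} 135 (2023), 60--76. arXiv:2206.03626.
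\bibitem{BM} S. Badia and J. Manyer. Geometric multigrid preconditioners for unfitted discretisations of the de Rham complex. arXiv:2610.22865, 2026.
\bibitem{BNV} S. Badia, E. Neiva and F. Verdugo. Linking ghost penalty and aggregated unfitted methods. \emph{Comput. Methods Appl. Mech. Engrg.} 388 (2022), 114232.
\bibitem{BVM} S. Badia, F. Verdugo and A. F. Mart\'in. The aggregated unfitted finite element method for elliptic problems. \emph{Comput. Methods Appl. Mech. Engrg.} 336 (2018), 533--553.
\bibitem{BPX} J. H. Bramble, J. E. Pasciak and J. Xu. Parallel multilevel preconditioners. \emph{Math. Comp.} 55 (1990), 1--22.
\bibitem{Bur} E. Burman. Ghost penalty. \emph{C. R. Math.} 348 (2010), 1217--1220.
\bibitem{DSS} L. Diening, R. Stevenson and J. Storn. A quasi-optimal space-time FEM with local mesh refinements for parabolic problems. arXiv:2502.13655, 2025.
\bibitem{Dor} J. R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.
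\bibitem{GN} M. J. Gander and M. Neum\"uller. Analysis of a new space-time parallel multigrid algorithm for parabolic problems. \emph{SIAM J. Sci. Comput.} 38 (2016), A2173--A2208.
\bibitem{GS} M. Giaquinta and M. Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. \emph{Math. Z.} 179 (1982), 437--451.
\bibitem{GR} S. Gross and A. Reusken. Analysis of optimal preconditioners for CutFEM. arXiv:2202.09069, 2022.
\bibitem{HLZ} P. Hansbo, M. G. Larson and S. Zahedi. A cut finite element method for coupled bulk-surface problems on time-dependent domains. \emph{Comput. Methods Appl. Mech. Engrg.} 307 (2016), 96--116.
\bibitem{HLP} F. Heimann, C. Lehrenfeld and J. Preu\ss. Discretization error analysis of a high order unfitted space-time method for moving domain problems. arXiv:2504.08608, 2025.
\bibitem{HV} G. Horton and S. Vandewalle. A space-time multigrid method for parabolic partial differential equations. \emph{SIAM J. Sci. Comput.} 16 (1995), 848--864.
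\bibitem{KY} R. Kornhuber and H. Yserentant. Multilevel methods for elliptic problems on domains not resolved by the coarse grid. \emph{Contemp. Math.} 180 (1994), 49--60.
\bibitem{LR} C. Lehrenfeld and A. Reusken. Analysis of a Nitsche XFEM-DG discretization for a class of two-phase mass transport problems. \emph{SIAM J. Numer. Anal.} 51 (2013), 958--983.
\bibitem{LRe} R. L\"oscher and M. Reichelt. Coercivity by design: a unified approach to parabolic variational formulations. arXiv:2611.36412, 2026.
\bibitem{NS} M. Neum\"uller and I. Smears. Time-parallel iterative solvers for parabolic evolution equations. \emph{SIAM J. Sci. Comput.} 41 (2019), C28--C51.
\bibitem{OR1} M. A. Olshanskii and A. Reusken. Analysis of a finite element method for PDEs in evolving domains with topological changes. \emph{Interfaces Free Bound.}, 2026. arXiv:2504.14116.
\bibitem{OR2} M. A. Olshanskii and A. Reusken. Well-posedness of the heat equation in domains with topological transitions. arXiv:2603.05403, 2026.
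\bibitem{dP} F. de Prenter, C. V. Verhoosel, E. H. van Brummelen, J. A. Evans, C. Messe, J. Benzaken and K. Maute. Multigrid solvers for immersed finite element methods and immersed isogeometric analysis. \emph{Comput. Mech.} 65 (2020). arXiv:1903.10977.
\bibitem{Sme} I. Smears. Robust and efficient preconditioners for the discontinuous Galerkin time-stepping method. \emph{IMA J. Numer. Anal.} 37 (2017), 1961--1985.
\bibitem{SZ} O. Steinbach and M. Zank. Coercive space-time finite element methods for initial boundary value problems. \emph{Electron. Trans. Numer. Anal.} 52 (2020), 154--194.
\bibitem{Tho} V. Thom\'ee. \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd edition, Chapter 12. Springer, 2006.
\bibitem{VW} R. van Veneti\"e and J. Westerdiep. A parallel algorithm for solving linear parabolic evolution equations. arXiv:2009.08875, 2020.
\bibitem{WD} R. Wang and W. Deng. A stabilized unfitted space-time finite element method for parabolic problems on moving domains. arXiv:2511.10242, 2025.
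\bibitem{Xu} J. Xu. The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids. \emph{Computing} 56 (1996), 215--235.
\end{thebibliography}
\end{document}
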